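\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On a short proof of the Liouville type theorems for Leray's
self-similar profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two Liouville type theorems of Chae and Wolf for
backward self-similar solutions to the Navier-Stokes equations. Both follow from
one statement: a smooth profile is constant if, for some $q>\frac32$, its $L^q$
norm on the unit ball centered at $y_0$ is $o(|y_0|)$. This rate is sharp. The
proof consists of two integral estimates for the head pressure. It uses no
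$\varepsilon$-regularity theory, no time variable and no earlier Liouville
theorem for the profile.

\medskip
\noindent{\bf keywords:} Navier-Stokes equations, Leray profile, head pressure,
Liouville's theorem
\end{abstract}

\section{Introduction}

Let $(u,p)$ solve the Navier-Stokes equations
\begin{equation}
\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla p,\qquad \nabla\cdot u=0
\quad\text{in }\R^3\times(-T,0).
\end{equation}
Leray \cite{ler} asked whether a singularity at the origin can have the form
\[
u(x,t)=\lambda(t)U(\lambda(t)x),\quad p(x,t)=\lambda(t)^2P(\lambda(t)x),\qquad
\lambda(t)=(-2at)^{-\frac12},
\]
where $a>0$. The equations for the profile $(U,P)$ are
\begin{equation}\label{leray}
-\Delta U+(U\cdot\nabla)U+ay\cdot\nabla U+aU=-\nabla P,\qquad \nabla\cdot U=0
\quad\text{in }\R^3 .
\end{equation}
We write $\Omega=\nabla\times U$. Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and
\v{S}ver\'ak \cite{nec} showed that a profile in $L^3(\R^3)$ vanishes, and Tsai
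\cite{tsa} showed that a profile in $L^p(\R^3)$, $3<p\le\infty$, is constant.
Chae and Wolf \cite[Theorems 1.1 and 1.2]{cw} proved that a smooth profile is
constant if, as $|y_0|\to\infty$, either
\begin{equation}\label{cw1}
\|U\|_{L^q(B_1(y_0))}+\|\Omega\|_{L^2(B_1(y_0))}=o(|y_0|^{\frac12})
\quad\text{for some } q>0,
\end{equation}
or
\begin{equation}\label{cw2}
\int_{B_1(y_0)\cap\{|U|>\alpha\}}|U|^q\,dy\to0
\quad\text{for some } \tfrac32<q<\infty \text{ and } \alpha>0 .
\end{equation}
They return to the time dependent equations and establish a pressure-free
$\varepsilon$-regularity criterion by an induction of Caffarelli-Kohn-Nirenberg
type. This gives pointwise bounds on the profile, after which Tsai's Liouville
lemma \cite[Lemma 5.1]{tsa} applies.

The results in Morrey and Marcinkiewicz spaces also pass through
$\varepsilon$-regularity. Guevara and Phuc \cite{gp} and Jiu, Wang and Wei
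\cite{jww} reduce to Tsai's theorem on solutions with finite local energy. Zhang
and Zhao \cite{zz} reach $L^{p,\infty}(\R^3)$ for all $1<p<\infty$, and for
$p\le\frac32$ their last step is the criterion \eqref{cw1}. Pineau and Vicol
\cite{pv} have a different argument, which integrates the head pressure equation
against a positive solution of the adjoint equation. They work under the
pointwise bound $|U(y)|\le C(1+|y|)^{-1}$.

In this paper we show that pointwise bounds are unnecessary. We prove the
following.

\begin{thm}\label{thm1}
Assume that $(U,P)$ is a smooth solution of \eqref{leray} and that, for some
$q>\frac32$,
\begin{equation}\label{hyp}
\|U\|_{L^q(B_1(y_0))}=o(|y_0|)\quad\text{as }|y_0|\to\infty .
\end{equation}
Then $U$ is constant.
\end{thm}

Both theorems of Chae and Wolf follow, the first with $o(|y_0|)$ in place of
$o(|y_0|^{\frac12})$.

\begin{thm}\label{thm2}
Assume that $(U,P)$ is a smooth solution of \eqref{leray} which satisfies either
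\eqref{cw2} or, for some $q>0$,
\begin{equation}\label{hyp2}
\|U\|_{L^q(B_1(y_0))}+\|\Omega\|_{L^2(B_1(y_0))}=o(|y_0|)
\quad\text{as }|y_0|\to\infty .
\end{equation}
Then $U$ is constant.
\end{thm}

\begin{rem}
In \eqref{hyp} and \eqref{hyp2} one cannot replace $o(|y_0|)$ by $O(|y_0|)$. For
any symmetric trace-free matrix $M$, the well-known potential flow $U=My$,
$P=-\frac12|U|^2-ay\cdot U$ solves \eqref{leray}.
\end{rem}

For $\frac32<q<p<\infty$ we have
$\|U\|_{L^q(B_1(y_0))}\le C\|U\|_{L^{p,\infty}(\R^3)}$, and the only constant in
$L^{p,\infty}(\R^3)$ is zero. Hence Theorem \ref{thm1} also gives
\cite[Corollary 1.4]{cw}.

\begin{cor}\label{cor}
A smooth profile $U\in L^{p,\infty}(\R^3)$, $\frac32<p<\infty$, vanishes
identically.
\end{cor}

This corollary is the Liouville input for the application to asymptotically
self-similar blow-up in \cite{cw}. That application also needs a regularity
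criterion for the time dependent problem, which is not our subject here.

The proof of Theorem \ref{thm1} has two steps, both based on the head pressure
$\Pi$ of \cite{nec,tsa}. In Section 2 we show that $\|\Pi\|_{L^2(B_R)}$ grows at
most polynomially in $R$. Removing the pressure by the Bogovski\u{\i} operator
and iterating over radii is a standard method (cf.\ \cite{gm}, and \cite{zz} for
Leray's system). The threshold $\frac32$ comes from the same interpolation as in
\cite[Lemma 2.6]{cw}. Since any power of $R$ will do, no power has to be
computed.

In Section 3 we test the inequality satisfied by $\Pi$ with a truncation of
$\Pi$ times a large negative power of $|y|$. For this weight the drift $ay$
produces a positive term of order zero, while $U$ enters only as the potential
$|U|/|y|$, which Sobolev's inequality absorbs. This integral substitute for the
barrier argument of \cite[Lemma 5.1]{tsa} is what makes regularity theory
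unnecessary.

Apart from the inequalities of H\"older and Sobolev and elementary facts on
harmonic functions, we use only two classical linear results. They are the
solvability of $\nabla\cdot\varphi=h$ in a ball and Hopf's strong maximum
principle, and each is stated where it is applied.

\section{Polynomial growth of the head pressure}

Throughout, $(U,P)$ is a smooth solution of \eqref{leray}, $B_R=B_R(0)$, and
\[
V=U+ay,\qquad \Pi=\tfrac12|U|^2+P+ay\cdot U .
\]
Thus $\nabla\cdot V=3a$ and $\nabla\times V=\Omega$. Since
$-\Delta U=\nabla\times\Omega$ and
\[
(U\cdot\nabla)U+ay\cdot\nabla U+aU=(V\cdot\nabla)V-a^2y
=\nabla\big(\tfrac12|U|^2+ay\cdot U\big)-V\times\Omega,
\]
the first equation in \eqref{leray} reads
\begin{equation}\label{grad}
\nabla\Pi=V\times\Omega-\nabla\times\Omega .
\end{equation}
Its divergence is $\Delta\Pi=|\Omega|^2-V\cdot(\nabla\times\Omega)$, and its
scalar product with $V$ is $V\cdot\nabla\Pi=-V\cdot(\nabla\times\Omega)$. This
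gives the identity of \cite{nec},
\begin{equation}\label{bern}
\Delta\Pi-V\cdot\nabla\Pi=|\Omega|^2 .
\end{equation}

\begin{lem}
Let $\Pi_B$ be the mean value of $\Pi$ over a ball $B$. With an absolute
constant $C$,
\begin{equation}\label{press}
\|\Pi-\Pi_B\|_{L^2(B)}\le C\|\Omega\|_{L^2(B)}\big(1+\|V\|_{L^3(B)}\big).
\end{equation}
\end{lem}

\begin{proof}
Every $h\in L^2(B)$ of mean zero equals $\nabla\cdot\varphi$ for some
$\varphi\in H^1_0(B)^3$ with $\|\nabla\varphi\|_2\le C\|h\|_2$; see \cite{bog}
or \cite[Section III.3]{gal}. By scaling, $C$ does not depend on $B$. For
$h=\Pi-\Pi_B$, equation \eqref{grad} gives
\[
\|h\|_2^2=-\int_B\nabla\Pi\cdot\varphi
=\int_B\Omega\cdot(\nabla\times\varphi)-(V\times\Omega)\cdot\varphi
\le C\|\Omega\|_2\big(\|\nabla\varphi\|_2+\|V\|_3\|\varphi\|_6\big).
\]
It remains to use $\|\varphi\|_6\le C\|\nabla\varphi\|_2\le C\|h\|_2$.
\end{proof}

We say that a function of $R\ge1$ has \emph{polynomial growth} if it is bounded
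by $CR^N$ for some constants $C$ and $N$.

\begin{prop}\label{growth}
Let $\frac32<q<2$. If $\|U\|_{L^q(B_R)}$ has polynomial growth, then so have
$\|U\|_{L^3(B_R)}$ and $\|\Pi\|_{L^2(B_R)}$.
\end{prop}

\begin{proof}
Put $X(r)=1+\|\Omega\|_{L^2(B_r)}+\|U\|_{L^6(B_r)}$, and let
$1\le R\le r<\rho\le R+1$. We write $F\lesssim G$ if
$F\le C\big(\frac{R}{\rho-r}\big)^NG$ with $C$ and $N$ independent of
$R,r,\rho$. Norms and integrals without a domain are taken over $B_\rho$.

By hypothesis $\|U\|_q\lesssim1$. Interpolation between $L^q$ and $L^6$ gives
\[
\|U\|_2+\|V\|_2\lesssim X(\rho)^{\sigma},\quad \|V\|_3\lesssim X(\rho)^{\tau},
\qquad \sigma=\frac{6-3q}{6-q},\quad \tau=\frac{6-2q}{6-q}.
\]
Because $q>\frac32$, we have
\[
\sigma<\gamma:=\frac{1+\sigma+\tau}{2}=\frac{9-3q}{6-q}<1 .
\]
Choose $\eta\in C_c^\infty(B_\rho)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and
$|\nabla\eta|+|\nabla^2\eta|\lesssim1$. Multiply \eqref{bern} by $\eta^2$,
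integrate by parts and use \eqref{press}:
\[
\|\eta\Omega\|_2^2
=\int(\Pi-\Pi_{B_\rho})\big(\Delta\eta^2+V\cdot\nabla\eta^2+3a\eta^2\big)
\lesssim\|\Omega\|_2(1+\|V\|_3)(1+\|V\|_2)\lesssim X(\rho)^{2\gamma}.
\]
By the elementary inequality \eqref{dc} of the appendix,
$\|\eta U\|_6\lesssim\|\eta\Omega\|_2+\|U\|_2\lesssim X(\rho)^\gamma$.
Therefore
\[
X(r)\le C\Big(\frac{R}{\rho-r}\Big)^NX(\rho)^\gamma .
\]
Applying this to consecutive radii $r_j=R+1-2^{-j}$, $j\ge0$, we get
\[
\log X(R)\le\sum_{j=0}^{n-1}\gamma^j\log\big(C(2^{j+1}R)^N\big)
+\gamma^n\log X(R+1).
\]
Since $U$ is smooth, $X(R+1)$ is finite, and $n\to\infty$ yields
$X(R)\le C'R^{N/(1-\gamma)}$ with $C'$ independent of $R$.

By H\"older's inequality and \eqref{press}, both $\|U\|_{L^3(B_R)}$ and
$\|\Pi-\Pi_{B_R}\|_{L^2(B_R)}$ now have polynomial growth. So has the mean
value, because
$|\Pi_{B_R}-\Pi_{B_1}|\le|B_1|^{-\frac12}\|\Pi-\Pi_{B_R}\|_{L^2(B_R)}$.
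\end{proof}

\section{Proof of Theorem \ref{thm1}}

By H\"older's inequality we may assume $\frac32<q<2$. Covering $B_R$ by $CR^3$
unit balls, we see from \eqref{hyp} that $\|U\|_{L^q(B_R)}$ has polynomial
growth. Proposition \ref{growth} provides $N\ge2$ such that
\begin{equation}\label{poly}
\|U\|_{L^3(B_R)}+\|\Pi\|_{L^2(B_R)}\le CR^N\qquad(R\ge1).
\end{equation}
We fix $m=2N+1$. For $L\ge1$, to be chosen below, set
\[
f=\Big(\Pi-\max_{\overline{B_L}}\Pi\Big)_+ .
\]
We claim that $f\equiv0$ if $L$ is large.

Let $R>L$. On the annulus $A=\{L<|y|<R\}$ define the nonnegative functions
\[
\eta=|y|^{-m}-R^{-m},\qquad g=\eta f,\qquad h=R^{-m}f .
\]
The function $g$ is Lipschitz and vanishes on $\partial A$, and we extend it by
zero to $\R^3$. By \eqref{bern}, $-\Delta\Pi+V\cdot\nabla\Pi\le0$. We multiply
this by $\eta^2f$ and integrate by parts, using
$\nabla\Pi\cdot\nabla(\eta^2f)=|\nabla g|^2-|f\nabla\eta|^2$ and
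$\nabla\cdot V=3a$. The result is
\[
\int_A|\nabla g|^2\le\int_A|f\nabla\eta|^2+g\,V\cdot(f\nabla\eta)
+\tfrac{3a}{2}g^2 .
\]
Here $f\nabla\eta=-m(g+h)\,y/|y|^2$. The part $ay$ of $V$ thus contributes
$-am\,g(g+h)\le-am\,g^2$, and we obtain
\begin{equation}\label{key}
\int_A|\nabla g|^2+a\big(m-\tfrac32\big)g^2
\le\frac{m^2}{L^2}\int_A(g+h)^2+m\int_A\frac{|U|}{|y|}\,g^2+m\int_A|U|\,gh .
\end{equation}

Tile $\R^3$ by unit cubes $Q$. Each of them lies in a unit ball, so \eqref{hyp}
implies
\[
\varepsilon_L:=\sup_Q\big\|\,U/|y|\,\big\|_{L^{3/2}(Q\setminus B_L)}\to0
\quad\text{as }L\to\infty .
\]
The inequalities of H\"older and Sobolev give
\begin{align*}
\int_A\frac{|U|}{|y|}\,g^2&\le\varepsilon_L\sum_Q\|g\|_{L^6(Q)}^2
\le C\varepsilon_L\|g\|_{H^1(\R^3)}^2,\\
\int_A|U|\,gh&\le C\|U\|_{L^3(B_R)}\|h\|_{L^2(A)}\|g\|_{H^1(\R^3)},
\end{align*}
with an absolute constant $C$. We now fix $L$, independently of $R$, so large
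that
\[
2m^2L^{-2}+Cm\,\varepsilon_L\le\tfrac12\min\big\{1,a\big(m-\tfrac32\big)\big\}.
\]
Then the terms quadratic in $g$ on the right of \eqref{key} are absorbed on the
left. Young's inequality and \eqref{poly} leave us with
\[
\|g\|_{H^1(\R^3)}\le C\big(1+\|U\|_{L^3(B_R)}\big)R^{-m}\|f\|_{L^2(B_R)}
\le CR^{2N-m}=\frac CR,
\]
where $C$ does not depend on $R$. As $R\to\infty$, $g$ increases to $|y|^{-m}f$
on $\{|y|>L\}$. By monotone convergence $f\equiv0$, as claimed.

Thus $\Pi$ attains its maximum over $\R^3$. Hopf's strong maximum principle
\cite[Theorem 3.5]{gt} says that a $C^2$ function $w$ with
$\Delta w-V\cdot\nabla w\ge0$ in a ball, where $V$ is bounded, is constant if it
attains its maximum at an interior point. Applied in large balls, it shows that
$\Pi$ is constant. Now \eqref{bern} gives $\Omega=0$, and hence
$\Delta U=-\nabla\times\Omega=0$. By the mean value property and \eqref{hyp},
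$U(y)=o(|y|)$. A harmonic function of sublinear growth is constant.
\hfill$\square$

\section{Proof of Theorem \ref{thm2}}

If \eqref{cw2} holds, then
\[
\int_{B_1(y_0)}|U|^q\le\alpha^q|B_1|+o(1)\quad\text{as }|y_0|\to\infty,
\]
so \eqref{hyp} is satisfied with the same $q$.

If \eqref{hyp2} holds, we may assume $q<2$ by H\"older's inequality. Then
\eqref{six} below gives $\|U\|_{L^6(B_{1/2}(y_0))}=o(|y_0|)$. A unit ball is
covered by a fixed number of balls of radius $\frac12$ centered in it, so
\eqref{hyp} is satisfied with exponent $6$.

In both cases Theorem \ref{thm1} applies. \hfill$\square$

\appendix
\section{Velocity estimates in terms of the vorticity}

The second estimate below, and the use of a power of the cut-off function to
prove it, are essentially \cite[Lemma A.1]{cw}.

\begin{lem}
Let $U$ be a smooth divergence-free field on $\R^3$ and $\Omega=\nabla\times U$.
For every $\eta\in C_c^1(\R^3)$,
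\begin{equation}\label{dc}
\|\eta U\|_6\le C\big(\|\eta\Omega\|_2+\|\,|\nabla\eta|\,U\|_2\big)
\end{equation}
with an absolute constant $C$. Moreover, for $0<q<2$ and $y_0\in\R^3$,
\begin{equation}\label{six}
\|U\|_{L^6(B_{1/2}(y_0))}\le
C_q\big(\|\Omega\|_{L^2(B_1(y_0))}+\|U\|_{L^q(B_1(y_0))}\big).
\end{equation}
\end{lem}

\begin{proof}
The field $W=\eta U$ has $\nabla\times W=\eta\Omega+\nabla\eta\times U$ and
$\nabla\cdot W=\nabla\eta\cdot U$. So \eqref{dc} follows from Sobolev's
inequality and the identity
$\|\nabla W\|_2^2=\|\nabla\times W\|_2^2+\|\nabla\cdot W\|_2^2$.

For \eqref{six} take $\zeta\in C_c^\infty(B_1(y_0))$ with $0\le\zeta\le1$,
$\zeta=1$ on $B_{1/2}(y_0)$ and $|\nabla\zeta|\le4$. Let $k=\frac3q-\frac12>1$,
so that $\frac12=\frac16\big(1-\frac1k\big)+\frac1{kq}$. By \eqref{dc} with
$\eta=\zeta^k$ and H\"older's inequality, with all norms over $B_1(y_0)$,
\[
\|\zeta^kU\|_6\le C\|\Omega\|_2+Ck\|\zeta^{k-1}U\|_2
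\le C\|\Omega\|_2+Ck\|\zeta^kU\|_6^{1-\frac1k}\|U\|_q^{\frac1k}.
\]
Young's inequality gives \eqref{six}.
\end{proof}

\end{document}
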